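# A short proof of the agile set theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elbracht, Kneip and Teegen proved that every graph with a sufficiently large agile set contains $K_{2,k}$ or a regular strip of length $k$ as a minor. Their proof relies on Ding's structure theorem for $K_{2,k}$-minor-free graphs. We give a short elementary proof, which also shows that an agile set of size $48k^{10}$ suffices for $k\ge 3$.

## 1. Introduction

Call a set of vertices of a graph *connected* if it is non-empty and induces a connected subgraph. A vertex set $X$ is *agile* if, for every partition of $X$ into two non-empty parts, there are two disjoint connected sets, one containing each part.

The *regular strip* $R_k$ of length $k$ has vertices $a_1,\dots,a_k,b_1,\dots,b_k$ and, for each $i<k$, all four edges between $\{a_i,b_i\}$ and $\{a_{i+1},b_{i+1}\}$.

**Previous results.** Weißauer introduced agile sets and asked whether a large agile set forces a large $K_{2,k}$ minor (see [3]). Elbracht, Kneip and Teegen [3] showed that regular strips are counterexamples. Their main theorem says that these are essentially the only ones: there is a function $f$ such that every graph with an agile set of size $f(k)$ has a $K_{2,k}$ minor or an $R_k$ minor.

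To my knowledge, theirs is the only previous proof. For internally 3-connected graphs it applies the structure theorem of Ding [2], which describes those without a $K_{2,k}$ minor as graphs of bounded size with fans and strips attached. For general graphs it analyses the 2-separations of a minor-minimal example and the resulting tree-decomposition. It states no explicit bound on $f$.

**What is new.** We give a direct proof of the full theorem, with a polynomial bound.

> **Theorem.** Let $k\ge 3$. Every graph with an agile set of size at least $48k^{10}$ contains $K_{2,k}$ or $R_k$ as a minor.

The cases $k\le 2$ of the theorem of [3] follow from the case $k=3$. We have not optimised the exponent.

The proof uses no structure theorem, no tree-decomposition, and no reduction to 2- or 3-connected graphs. The only result it quotes is the Erdős–Szekeres theorem [4], in this form: *every sequence of $k^2$ distinct real numbers has a monotone subsequence of length $k$.*

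The idea is to apply agility to two partitions of $X$ and overlay the results. This colours the graph with $1,2,3,4$ so that any two cyclically consecutive colour classes together form a connected set. Many monochromatic components force one of the two minors (Lemma 2). If the two partitions are chosen using Lemma 1, then few monochromatic components force $K_{2,k}$.

**Credits.** Several ingredients have precedents, although we prove everything we use.

- The degree bound for depth-first search trees in Lemma 1 appears in the treatment of 3-agile sets at the end of [3]. So does a three-colour pigeonhole argument related to our last step.
- Trees with few leaves are a standard tool for $K_{2,k}$-minor-free graphs [1, 2].
- Crosses are contracted to a regular strip in [3]. Our way of ordering the crosses is similar to arguments for permutation classes in [5].

**Conventions.** Graphs are finite and simple. (An infinite graph reduces to a finite one: pass to a subset of $X$ of size $48k^{10}$ and keep two finite trees for each of its partitions.) We fix $k\ge3$ and read colours modulo 4. We repeatedly use the following fact, which is immediate by contraction.

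> $(*)$ Let $U$ and $W$ be disjoint connected sets in a graph with no $K_{2,k}$ minor. Then any family of pairwise disjoint connected sets, each avoiding $U\cup W$ and having neighbours in both $U$ and $W$, has at most $k-1$ members.

## 2. Grouping the agile set

**Lemma 1.** *Let $G$ be a connected graph with no $K_{2,k}$ minor, and let $X$ be an agile set with $|X|\ge 6km$. Then $G$ has $m$ disjoint connected sets, each containing at least four vertices of $X$.*

*Proof.* Let $T$ be a depth-first search tree of $G$, so that every edge of $G$ joins a vertex to one of its ancestors. Write $T_v$ for the set consisting of $v$ and its descendants.

We claim that every vertex $v$ has at most $k+2$ children $c$ for which $T_c$ meets $X$. Each such $T_c$ either has a neighbour on the path formed by the proper ancestors of $v$, or is a component of $G-v$.

- At most $k-1$ are of the first kind, by $(*)$ applied to that path and $\{v\}$.
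- At most three are of the second kind. Otherwise there are $x_1,\dots,x_4\in X$ in distinct components of $G-v$. Connected sets containing $\{x_1,x_2\}$ and $X\setminus\{x_1,x_2\}$ must then both contain $v$, contrary to agility.

Now choose a deepest vertex $v$ with $|T_v\cap X|\ge4$. By the claim,
$$|T_v\cap X|\le 1+3(k+2)\le 6k.$$
Take $T_v$ as the first set, delete it from $T$, and repeat in the remaining rooted tree, where the claim still holds. Each step removes at most $6k$ vertices of $X$, so we can make $m$ steps. ∎

## 3. Finding the strip

The next lemma is modelled on $R_k$. Colour the $a_i$ alternately $1,2$ and the $b_i$ alternately $3,4$. Then any two cyclically consecutive colours induce a path.

**Lemma 2.** *Let $H$ be a graph with no $K_{2,k}$ minor. Suppose that $V(H)$ is partitioned into non-empty independent sets $V_1,\dots,V_4$ such that $V_i\cup V_{i+1}$ is connected for every $i$. If some $V_i$ has at least $k^8+k$ vertices, then $H$ has an $R_k$ minor.*

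*Proof.* By symmetry, assume that $|V_1|\ge k^8+k$. Let $T_i$ be a spanning tree of $H[V_i\cup V_{i+1}]$. Since the classes are non-empty and independent, every vertex of $V_i$ has neighbours in both $V_{i-1}$ and $V_{i+1}$. Thus every vertex of $T_i$ has a neighbour in the tree $T_{i+2}$, which is disjoint from $T_i$.

It follows that each $T_i$ has fewer than $k$ leaves. Otherwise, as $k\ge 3$, its non-leaves form a connected set $U$, and its leaves contradict $(*)$ for $U$ and $W=V(T_{i+2})$.

**Step 1: pairs of paths.** At least $k^8$ vertices $v\in V_1$ are not leaves of $T_4$, and so have two distinct neighbours in $V_4$. For each such $v$, choose

- a path $Q_v$ in $T_3$ joining two distinct neighbours of $v$ in $V_4$;
- an inner vertex $w_v$ of $Q_v$ in $V_3$, which exists since $V_4$ is independent;
- a neighbour $v'\in V_2$ of $w_v$.

Let $P_v$ be the path in $T_1$ from $v$ to $v'$. Both $P_v$ and $Q_v$ have at least one edge.

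Every path in $T_1$ or $T_3$ extends to a path between two leaves, and each of these trees has at most $k^2/2$ paths between leaves. By the pigeonhole principle, there are paths $P\subseteq T_1$ and $Q\subseteq T_3$ such that $P_v\subseteq P$ and $Q_v\subseteq Q$ for at least $4k^4$ of our vertices $v$. Keep only these vertices. Note that $P$ and $Q$ are disjoint.

**Step 2: making the pairs disjoint.** We use the following observation twice.

> If $n$ subpaths of a path (repetitions allowed) each have an edge, and no edge lies in more than $k$ of them, then at least $n/(2k)$ of them are pairwise vertex-disjoint.

Indeed, each vertex lies in at most $2k$ of the subpaths. Select a subpath whose right end is leftmost, and remove all subpaths meeting it, itself included. They all contain that right end, so at most $2k$ are removed. Repeating this proves the observation.

Let $e$ be an edge of $Q$. If $e$ lies in $Q_v$, then $v$ has neighbours in both components of $Q-e$. By $(*)$, this happens for fewer than $k$ vertices $v$. So we can keep $2k^3$ vertices $v$ whose paths $Q_v$ are pairwise disjoint.

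Now let $e$ be an edge of $P$. If $e$ lies in $P_v$, then $Q_v$ has neighbours in both components of $P-e$, namely $v$ and $v'$. The paths $Q_v$ are now disjoint, so by $(*)$ this happens for fewer than $k$ of the remaining vertices $v$. Hence we can keep $k^2$ of them whose paths $P_v$ are also pairwise disjoint.

By the Erdős–Szekeres theorem, we can keep $k-1$ of these vertices and orient $P$ and $Q$ so that the paths $P_v$ occur along $P$ in the same order as the corresponding paths $Q_v$ occur along $Q$. Write $<$ for the order of the vertices on either path.

**Step 3: each pair contains a cross.** For each remaining $v$, there are vertices $p<p'$ on $P_v$ and $q<q'$ on $Q_v$ such that $pq'$ and $p'q$ are edges. To see this, let $s$ and $t$ be the ends of $Q_v$, with $s<w_v<t$. If $v<v'$, take the edges $vt$ and $v'w_v$. If $v'<v$, take the edges $v'w_v$ and $vs$.

For each of these $k-1$ crosses, delete one edge of $P$ between $p$ and $p'$, and one edge of $Q$ between $q$ and $q'$. This cuts $P$ into consecutive subpaths $A_1,\dots,A_k$ and $Q$ into consecutive subpaths $B_1,\dots,B_k$. In $H$, the deleted edges join $A_i$ to $A_{i+1}$ and $B_i$ to $B_{i+1}$. The $i$th cross joins $A_i$ to $B_{i+1}$ and $B_i$ to $A_{i+1}$. So these $2k$ subpaths are the branch sets of an $R_k$ minor. ∎

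## 4. Proof of the theorem

Suppose that $X$ is agile in $G$, that $|X|\ge48k^{10}$, and that $G$ has neither minor. Any two vertices of $X$ lie in a common connected set. So we may pass to the component containing $X$ and assume that $G$ is connected.

Let $m=8k^9$, and let $Y_1,\dots,Y_m$ be the sets given by Lemma 1. Partition $X$ into $X_1,\dots,X_4$ so that every $X_i$ meets every $Y_j$.

**The colouring.** By agility, there are disjoint connected sets $A,B$ and disjoint connected sets $C,D$ with
$$A\supseteq X_1\cup X_2,\qquad B\supseteq X_3\cup X_4,\qquad C\supseteq X_4\cup X_1,\qquad D\supseteq X_2\cup X_3.$$
We may assume that $A\cup B=V(G)$: as $G$ is connected, we can repeatedly add an uncovered vertex to one of $A,B$ in which it has a neighbour. Likewise we may assume that $C\cup D=V(G)$.

Colour $G$ with the colour classes
$$U_1=A\cap C,\qquad U_2=A\cap D,\qquad U_3=B\cap D,\qquad U_4=B\cap C.$$
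Then $X_i\subseteq U_i$. Each union $U_i\cup U_{i+1}$ is one of $A,B,C,D$, and so is connected.

Call the components of the graphs $G[U_i]$ *pieces*. Contracting every piece to a vertex gives a minor $H$ of $G$ whose four colour classes form a partition as in Lemma 2. Since $H$ has neither a $K_{2,k}$ minor nor an $R_k$ minor, there are fewer than $4(k^8+k)$ pieces.

**The count.** We claim that each $Y_j$ contains a monochromatic connected set $Z_j$ with neighbours in two other colour classes. To see this, contract the monochromatic components of $G[Y_j]$. The result is a connected, properly coloured graph in which all four colours occur. Some vertex of it has neighbours of two different colours, since otherwise a walk through all its vertices would alternate between just two colours. Let $Z_j$ be the set that was contracted to this vertex.

Let $i$ be the colour of $Z_j$. Of its two neighbouring colours, at least one, say $i'$, is $i-1$ or $i+1$. Thus $Z_j$ has a neighbour in a piece $K$ of colour $i'$, and also a neighbour in
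$$W=V(G)\setminus(U_i\cup U_{i'}).$$
The set $W$ is the union of two consecutive colour classes, so it is connected. Give $j$ the label $(K,i)$.

Each piece occurs in at most two labels, so there are fewer than $8(k^8+k)$ labels. A label $(K,i)$ determines $W$, which is disjoint from $K$. The sets $Z_j$ with this label are pairwise disjoint, avoid $K\cup W$, and have neighbours in both $K$ and $W$. By $(*)$, each label is therefore used at most $k-1$ times. Hence
$$8k^9=m<8(k-1)(k^8+k)<8k^9,$$
a contradiction. ∎
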